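# RATIONAL SOLUTIONS IN THE CONTINUUM LIMIT OF A NONLINEAR LATTICE WITH LONG RANGE INTERACTION: CLASSIFICATION AND STABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long waves in a $\phi^3+\phi^4$ chain with harmonic $1/|m-n|^4$ coupling are described by a KdV+mKdV equation with a Hilbert transform term. An infinite family of nonsingular rational solutions has been proposed for this equation. We prove that the family reduces to its first member, the algebraic soliton. We also determine all nonsingular rational solutions, with no ansatz, except for a bounded countable set of values of the one essential parameter: they are the algebraic solitons of the two polarities. For positive long range coupling, with no exceptional values, these solitons are shown to be orbitally stable and to be limits of exact solitary waves of the chain.

## Introduction

Ishimori [1] observed that slowly decaying forces in a chain produce Hilbert transforms in its continuum limit. Cârstea, Grecu and Vișinescu [2] applied his method to harmonic couplings of inverse power type with anharmonic forces between neighbours. For the power 4 and a $\phi^3+\phi^4$ potential they obtained a KdV+mKdV equation with Benjamin–Ono (BO) dispersion. From a Hirota bilinear form they inferred that it has nonsingular rational solutions of every odd order, namely those of the mKdV equation on a constant background [3]. On this basis they conjectured that it is integrable.

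Later work has followed other directions. Algebraic soliton tails in such chains were discussed in [4]. Exact lattice solitary waves were constructed near BO-type solitons [5], near KdV solitons [6], and without restriction on the amplitude [7]. The Benjamin equation, which has both dispersive terms but no cubic term, is surveyed in [8]; the uniqueness and stability of its slow and fast waves are proved in [9].

We know of no work that determines the rational solutions of the equation of [2] or decides their stability. Stability is not evident, since without the Hilbert transform the algebraic soliton is structurally unstable [10].

The chain is
$$\ddot u_n=V'(u_{n+1}-u_n)-V'(u_n-u_{n-1})+\frac{J}{\zeta(4)}\sum_{m\ge1}\frac{u_{n+m}-2u_n+u_{n-m}}{m^4},\tag{1}$$
with $V'(r)=r+\alpha r^2+\beta r^3$ and $\beta>0$. The continuum equation (49a) of [2] is
$$f_\tau+\alpha f_\xi^2+\beta f_\xi^3+\lambda f_{\xi\xi\xi}+aHf_{\xi\xi}=0,$$
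where $He^{ikx}=i\,\mathrm{sgn}k\,e^{ikx}$ and we take $\lambda>0$. Put $q=(\beta/2\lambda)^{1/2}f_\xi$, $x=\xi$ and $t=\lambda\tau$. Then
$$q_t+\left(q_{xx}-6\kappa|D|q+6bq^2+2q^3\right)_x=0,\tag{2}$$
where $|D|=-H\partial_x$ has symbol $|k|$, $6\kappa=a/\lambda$ and $6b=\alpha(2/\lambda\beta)^{1/2}$. We always assume $\kappa\ne0$. The scaling $q\to sq(sx,s^3t)$, $s>0$, multiplies $\kappa$ and $b$ by $s$, and $q\to-q$ reverses $b$.

The function $\rho=2y/(x^2+y^2)$ satisfies $|D|\rho=\rho^2-\rho/y$ and $\rho''=3\rho^2/y-2\rho^3$. Hence (2) has the algebraic solitons $q=Q(x-ct-x_0)$ with
$$Q(x)=\frac{2\sigma y}{x^2+y^2},\qquad \sigma=\pm1,\qquad \frac1{2y}=\kappa-\sigma b>0,\qquad c=\frac{6\kappa}{y}.\tag{3}$$
The one with $\sigma=1$ is the 1-rational solution of [2]. We shall prove three statements.

**A. Classification.**

*(i) For all $b$ and $\kappa\neq0$, every solution of the form used in [2],*
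$$q=i\,\partial_x\log\prod_{j=1}^N\frac{x-\bar z_j(t)}{x-z_j(t)},\qquad \mathrm{Im}\,z_j>0,\quad N\ge1,\tag{4}$$
*with smooth $z_j(t)$, has $N=1$ and is a soliton (3).*

*(ii) Suppose that $\kappa<0$, or $|b|\ge3\kappa>0$, or $b/\kappa$ is transcendental. Let $q\not\equiv0$ be a real solution that is rational in $(x,t)$, has no real singularities, and tends to zero as $|x|\to\infty$. Then $q$ is a soliton (3).*

**B. Stability.** *For $\kappa>0$ every soliton (3) is orbitally stable in $H^1(\mathbb R)$, with the linear bound (9) below.*

**C. Lattice waves.** *For $\kappa>0$ every soliton (3) is the $H^1$ limit of the rescaled strains of exact solitary waves of (1), in the scaling (5) below.*

Statement A corrects the main conclusion of [2] and removes the evidence offered there for integrability. A constant background $q_\infty$ is covered by replacing $b$ with $b+q_\infty$ in a moving frame.

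One case of the classification is left open. When $|b|<3\kappa$ and $b/\kappa$ is algebraic, we do not exclude rational solutions whose poles in one half-plane have residues of both signs. Statements A(i), B and C hold for these values too.

## Continuum approximation for travelling waves

Fix $\kappa>0$ and a soliton (3). For small $\varepsilon>0$ choose the lattice constants and the velocity $v$ by
$$J=\frac{\pi^3\kappa}{30}\,\varepsilon,\qquad \alpha=b\sqrt{\frac{3\beta}2}\;\varepsilon,\qquad v^2=1+\frac{15J}{\pi^2}+\frac{c\,\varepsilon^2}{12}.\tag{5}$$
We construct a solution $u_n=U(n-vt)$ of (1) such that
$$u_{n+1}-u_n=\frac{\varepsilon}{\sqrt{6\beta}}\,R_\varepsilon\!\left(\varepsilon(n+\tfrac12-vt)\right),\qquad \|R_\varepsilon-Q\|_{H^1}\to0 .$$
The method is that of Friesecke and Pego [11], used also in [5,6]. The new input is the nondegeneracy of $Q$, proved in the Appendix.

Put $s(k)=\sin(k/2)/(k/2)$ and $F(k)=\sum_{m\ge1}(1-\cos mk)/m^4$. For $|k|\le2\pi$,
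$$F(k)=\frac{\pi^2}{12}k^2-\frac{\pi}{12}|k|^3+\frac{k^4}{48}.$$
With $D=-i\partial_x$ and $r=s(D)U'$, one integration of the travelling wave equation gives
$$\left[v^2-s(D)^2-\frac{2J}{\zeta(4)}\frac{F(D)}{D^2}\right]U'=s(D)\left(\alpha r^2+\beta r^3\right).\tag{6}$$
For $r=\varepsilon(6\beta)^{-1/2}R(\varepsilon x)$ this implies
$$R=M_\varepsilon(D)\left(6bR^2+2R^3\right),\qquad M_\varepsilon(k)=\frac{s(\varepsilon k)^2}{B_\varepsilon(k)},\tag{7}$$
where
$$B_\varepsilon(k)=c+\frac{12}{\varepsilon^2}\left[1-s(\varepsilon k)^2\right]+\frac{72\kappa}{\pi\varepsilon}\left[\frac{\pi^2}{12}-\frac{F(\varepsilon k)}{(\varepsilon k)^2}\right].$$

Both brackets are nonnegative, and $B_\varepsilon\ge c+c_0\min(k^2,\varepsilon^{-2})$ for some $c_0>0$. Also $B_\varepsilon\to c+k^2+6\kappa|k|$ locally uniformly. Therefore $M_\varepsilon\to M_0=(c+k^2+6\kappa|k|)^{-1}$ uniformly on $\mathbb R$, and the multipliers converge in operator norm on $H^1$.

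At $\varepsilon=0$, equation (7) is solved by $Q$. Its linearization is $M_0(D)L$, where
$$L=-\partial_x^2+6\kappa|D|+c-12bQ-6Q^2.\tag{8}$$
This linearization is the identity minus a compact operator on the even functions in $H^1$. By the Appendix it is injective there, and so it is invertible. The implicit function theorem gives even solutions $R_\varepsilon\to Q$.

Finally, (6) defines $U'\in H^2$ from $r$, and (7) ensures that $s(D)U'=r$. This proves C.

## Perturbations of the algebraic soliton

Equation (2) has the invariants
$$P=\frac12\int q^2dx,\qquad E=\int\left(\tfrac12q_x^2+3\kappa\, q|D|q-2bq^3-\tfrac12q^4\right)dx.$$
Let $\kappa>0$ and $d(q)=\inf_s\|q-Q(\cdot-s)\|_{H^1}$. The precise form of B is as follows. There are $d_0,C>0$ such that every solution $q\in C([0,T);H^1)$ which conserves $P$ and $E$ and has $d(q(0))\le d_0$ satisfies
$$d(q(t))\le C\,d(q(0)),\qquad 0\le t<T.\tag{9}$$
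The constants do not depend on $T$.

By the symmetries we may take $\sigma=y=1$. Then $Q=2/(1+x^2)$, $b=\kappa-\frac12$ and $c=6\kappa$. The operator (8) splits as
$$L=L_G+6\kappa L_B,\qquad L_G=-\partial_x^2+6Q-6Q^2,\qquad L_B=|D|+1-2Q.\tag{10}$$
These are the linearizations of the KdV+mKdV and BO equations at their common algebraic soliton. In the Appendix we show that, for real $h\in H^1$ orthogonal in $L^2$ to $Q$ and $Q'$,
$$\langle L_Gh,h\rangle\ge0,\qquad \langle L_Bh,h\rangle\ge\tfrac12\|h\|_2^2.\tag{11}$$
Thus $\langle Lh,h\rangle\ge3\kappa\|h\|_2^2$, however weak the long range term is. Since also $\langle Lh,h\rangle\ge\|h'\|_2^2-C\|h\|_2^2$, the form is coercive in $H^1$ on this subspace.

The rest is the usual Lyapunov argument [12]. The conserved functional
$$\mathcal V=E+cP+K\,(P-P(Q))^2$$
is smooth on $H^1$ and stationary at $Q$. Its second variation there is $\langle Lh,h\rangle+2K\langle Q,h\rangle^2$. For large $K$ this is coercive on all $h\perp Q'$, as one sees by splitting off the component of $h$ along $Q$.

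If $d(q)$ is small, choose $s$ to minimize the $L^2$ norm of $h=q(\cdot+s)-Q$. Then $h\perp Q'$ and $d(q)\le\|h\|_{H^1}\le Cd(q)$. Taylor's formula gives
$$c_1d(q)^2\le\mathcal V(q)-\mathcal V(Q)\le c_2d(q)^2$$
with $c_1,c_2>0$. Conservation of $\mathcal V$ and continuity in time yield (9).

## Exact rational solutions

We use the method of moving poles, known for the KdV and BO equations [13,14]. Let $q\not\equiv0$ be real, rational in $x$, regular on the real axis and zero at infinity. We work on a time interval where its poles are distinct, have constant orders, and vary smoothly together with their principal parts. Such intervals exist for (4). If $q$ is rational in $(x,t)$, all sufficiently large times form one.

On a principal part in the upper or lower half-plane, $|D|$ acts as $i\partial_x$ or $-i\partial_x$, respectively. So (2) is an identity between rational functions. At a pole of order $m$, only $q_{xxx}$ can balance $2(q^3)_x$. This forces $m=1$ and a residue $r$ with $r^2=-1$. Consequently
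$$q=\sum_{j=1}^N\sigma_j\rho_j,\qquad \rho_j=\frac{i}{x-\bar z_j}-\frac{i}{x-z_j}>0,\qquad \sigma_j=\pm1,$$
where $z_j=x_j+iy_j$ and $y_j>0$. Note that $\int\rho_j\,dx=2\pi$ and
$$|D|\rho_j=-(x-z_j)^{-2}-(x-\bar z_j)^{-2}.$$

Write $z_{jk}=z_j-z_k$ and $w_{jk}=z_j-\bar z_k$, and let a prime on a sum exclude $k=j$. With $\eta=x-z_j$ and $r=-i\sigma_j$,
$$q+b=\frac r\eta+A_0+A_1\eta+A_2\eta^2+\dots$$
The coefficients are given by
$$A_0=b-i{\sum_k}'\frac{\sigma_k}{z_{jk}}+i\sum_k\frac{\sigma_k}{w_{jk}},\qquad rA_1=\gamma_j-\sum_k\frac{\sigma_j\sigma_k}{w_{jk}^2}=:\Gamma_j,\qquad A_2=-i(T_j-S_j),\tag{12}$$
where
$$\gamma_j={\sum_k}'\frac{\sigma_j\sigma_k}{z_{jk}^2},\qquad T_j={\sum_k}'\frac{\sigma_k}{z_{jk}^3},\qquad S_j=\sum_k\frac{\sigma_k}{w_{jk}^3}.$$

The bracket in (2) equals $q_{xx}-6\kappa|D|q+2(q+b)^3-6b^2(q+b)+4b^3$. Its coefficients of $\eta^{-2}$, $\eta^{-1}$ and $\eta$ are
$$6(\kappa\sigma_j-A_0),\qquad 6r(\Gamma_j+A_0^2-b^2),$$
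$$6A_1(\Gamma_j+A_0^2-b^2)+12rA_0A_2-12\kappa(T_j+S_j).$$
On the other hand, $q_t=r\dot z_j\eta^{-2}+\dot A_0-A_1\dot z_j+O(\eta)$. The orders $\eta^{-3}$ and $\eta^{-2}$ of (2) give
$$A_0=\kappa\sigma_j,\qquad \dot z_j=6(\Gamma_j+\kappa^2-b^2).\tag{13}$$
The order $\eta^0$ then reduces to $-24\kappa T_j=0$, that is,
$${\sum_k}'\frac{\sigma_k}{z_{jk}^3}=0\qquad(j=1,\dots,N).\tag{14}$$
For $N=1$, equations (13) give exactly (3).

By (13), $(q+b)^2$ has the principal part $-\eta^{-2}-2i\kappa/\eta$, whatever the sign $\sigma_j$. Comparison of poles yields the basic identity
$$q^2+2bq=(|D|+2\kappa)\rho,\qquad \rho=\sum_j\rho_j.\tag{15}$$
Introduce
$$Y=\sum_jy_j,\qquad \ell=\frac N{2Y}>0,\qquad \mu=\frac1Y\sum_j\sigma_jy_j,\qquad \nu=\frac1N\sum_j\sigma_j.$$
At infinity $\rho_j\sim2y_j/x^2$ and $|D|\rho_j\sim-2/x^2$. The $x^{-2}$ term and the integral of (15) therefore give
$$\ell=\kappa-b\mu,\qquad \int q^2dx=4\pi N(\kappa-b\nu).\tag{16}$$
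By (2), $q_t=O(x^{-3})$, so $\mu Y$ is constant in time. The first relation in (16) reads $2\kappa Y-2b\mu Y=N$. Hence **$Y$ is constant in time**.

This already excludes the 3-rational solution displayed in [2]. With $y=3/(1-\alpha)$, its poles are the zeros of
$$(\theta\pm iy)^3+12\tau+d\pm4iy^3,$$
where $\theta-\xi$ is real and $d$ is a constant. Four of these zeros recede from the real axis like $\tau^{1/3}$. The calculation of the Hilbert transform in [2] requires the zeros of each polynomial to lie in one half-plane, and these do not.

**Case of equal signs**

By symmetry take all $\sigma_j=1$. Then (16) gives $\kappa-b=N/2Y$. At a pole with the smallest $y_j$, the real part of the first equation (13) is
$$\kappa-b=\frac1{2y_j}+{\sum_k}'\left(\frac{y_k-y_j}{|z_{jk}|^2}+\frac{y_k+y_j}{|w_{jk}|^2}\right).$$
For $N\ge2$ the right side exceeds $1/2y_j\ge N/2Y$, which is a contradiction. Hence $N=1$, and A(i) is proved. In this case (15) is the BO profile equation, so one could also invoke the uniqueness theorem of Amick and Toland [15].

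**Travelling waves with both signs**

Suppose that $q$ travels with velocity $6\omega$ and that both signs occur. Then $|\mu|<1$ and $|\nu|<1$. By (13), all $\Gamma_j$ equal the real number $\Gamma=\omega-\kappa^2+b^2$. The profile satisfies
$$q''-6\kappa|D|q+6bq^2+2q^3=6\omega q,\tag{17}$$
and the $x^{-2}$ term of this equation gives
$$\omega\mu=2\kappa\nu\ell.\tag{18}$$

Multiply the first equation (13) by $\sigma_j$ and sum over $j$. The terms with $z_{jk}$ cancel by antisymmetry, leaving
$$\Sigma:=\sum_{j,k}\frac{i\sigma_j\sigma_k}{w_{jk}}=N(\kappa-b\nu).$$
This number is positive by (16). Next multiply (14) by $\sigma_jz_j^2$, sum, and symmetrize in $j,k$. The result is
$$\sum_j\gamma_jz_j=0.\tag{19}$$
Finally multiply $\Gamma_j=\Gamma$ by $z_j$, sum, and take the imaginary part. Using (19) and $\bar w_{jk}=-w_{kj}$ we find
$$2\Gamma Y=\Sigma,\qquad\text{that is,}\qquad \Gamma=\ell(\kappa-b\nu).\tag{20}$$
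Elimination of $\omega$ from (18) and (20) gives
$$\nu\Delta=\mu\left[\Delta-b^2(1-\mu^2)\right],\qquad \Delta=\ell(3\kappa-\ell)=2\kappa^2-\kappa b\mu-b^2\mu^2.\tag{21}$$
We now exclude such a wave under each hypothesis of A(ii).

**Case $\kappa<0$**

Suppose, for either sign of $\kappa$, that $\Delta\le0$. Since $\ell=\kappa-b\mu>0$, this implies $|b\mu|>|\kappa|$. In particular $b\mu\neq0$, so (21) rules out $\Delta=0$. Moreover,
$$|\Delta|=b^2\mu^2+\kappa b\mu-2\kappa^2<b^2|\mu|(1+|\mu|).$$
Then (21) gives
$$|\nu|=|\mu|+\frac{b^2|\mu|(1-\mu^2)}{|\Delta|}>1,$$
which is impossible. Thus $\Delta>0$, which means $0<\ell<3\kappa$. This settles $\kappa<0$. In the next two cases we rescale to $\kappa=1$.

**Case $|b|\ge3\kappa>0$**

Multiply (17) by $xq'$ and integrate. The nonlocal term contributes zero, as its Fourier representation shows. We obtain
$$\int\left[q'^2+(q^2+2bq)^2\right]dx=(6\omega+4b^2)\int q^2dx,$$
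so that $3\omega+2b^2>0$. Relations (16), (18) and (20) give
$$\omega(1-\ell)=2\ell b\nu,\qquad \omega(3-\ell)=2(1+\ell-b^2).\tag{22}$$
Since $\ell<3$, the inequality becomes $\ell b^2<3(1+\ell)$. For $|b|\ge3$ this forces $\ell<\frac12$. But then
$$|b\nu|=\frac{(b^2-1-\ell)(1-\ell)}{\ell(3-\ell)}>\frac25\left(b^2-\frac32\right)\ge|b|,$$
contradicting $|\nu|<1$.

**Case of transcendental $b/\kappa$**

The pole equations are algebraic, so they can be differentiated with respect to $b$, even though no family of waves is given. To do this, complete $b$ to a transcendence basis of $\mathbb R$ over $\mathbb Q$. This provides a derivation $\delta$ of the field $\mathbb R$ with $\delta b=1$. Extend it to $\mathbb C$ by $\delta i=0$, so that it commutes with complex conjugation.

Apply $\delta$ to (19) and exchange $j$ and $k$ in the terms containing $\delta z_k$:
$$0=\sum_j\gamma_j\,\delta z_j-2\sum_j\delta z_j{\sum_k}'\sigma_j\sigma_k\frac{z_j+z_k}{z_{jk}^3}=3\sum_j\gamma_j\,\delta z_j.$$
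The last step uses $z_j+z_k=2z_j-z_{jk}$ and (14). We may therefore repeat the derivation of (20) with the multiplier $\delta z_j$ in place of $z_j$. This gives
$$2\Gamma\,\delta Y=-\delta\Sigma.$$
Together with (20) it shows that $\delta(Y\Sigma)=0$. Hence the positive number
$$\chi=\frac{2Y\Sigma}{N^2}=\frac{1-b\nu}{\ell}$$
satisfies $\delta\chi=0$. From (22) we have
$$(1-\ell)(1+\ell-b^2)-b\nu\ell(3-\ell)=0,\qquad \ell=\frac{1-b\nu}\chi.$$
The left side is a polynomial in $b$ whose coefficients are annihilated by $\delta$, since $\nu$ is rational. Repeated application of $\delta$ shows that all its derivatives vanish at $b$, so it is the zero polynomial.

Its constant term is $1-\chi^{-2}$. Thus $\chi=1$, and $\mu=\nu$ by (16). Now (21) gives $\mu=\nu=0$, and (20) gives $\Gamma=1$.

It remains to exclude this last possibility. Denote all $2N$ poles by $Z_l$ and their residues by $r_l=\pm i$. The equations $A_0=\sigma_j$, $\Gamma_j=1$ and their conjugates read
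$$b+\sum_{m\ne l}\frac{r_m}{Z_l-Z_m}=\pm1,\qquad \sum_{m\ne l}\frac{r_m}{(Z_l-Z_m)^2}=r_l.\tag{23}$$
A field automorphism of $\mathbb C$ fixing $i$ can send $b$ to any other transcendental number. So (23) has solutions with distinct complex $Z_l$ along a sequence $b\to\infty$.

Let $g$ be the least distance between the $Z_l$. After passing to a subsequence, we may assume that it is attained at $Z_1,Z_2$. The first equation gives $|b|g\le2N+g$. Along a further subsequence, $g\to0$ and $bg\to b_0$, while each $(Z_l-Z_1)/g$ either converges to some $X_l$ or tends to infinity. The finite limits are distinct, and there are at least two of them.

By the limit of (23), the function
$$G(x)=b_0+\sum_l\frac{r_l}{x-X_l}$$
has the expansion $r_l/(x-X_l)+O((x-X_l)^2)$ at each pole. Therefore $G''+2G^3$ has no poles and equals $2b_0^3$.

If $b_0\ne0$, the leading term of $6b_0^2(G-b_0)$ at infinity cannot cancel in this equation. Thus $b_0=0$, and one integration gives $G'^2+G^4=0$. Then $(1/G)'=\pm i$, so $G$ has only one pole. This is a contradiction.

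We have shown that, under the hypotheses of A(ii), every rational travelling wave is a soliton (3).

**General time dependence**

Let $q$ now be rational in $(x,t)$. The $y_j$ are bounded above because $Y$ is constant. They are also bounded away from zero, for the following reason.

By (15), (16) and $|q|\le\rho$, the $L^1$ norm of $|D|\rho$ is bounded in time. Hence $|\hat\rho(k)|\le C\min(1,|k|^{-1})$, and $\|\rho\|_2$ is bounded. Since $\rho\ge\rho_j>0$, we have $2\pi/y_j=\|\rho_j\|_2^2\le\|\rho\|_2^2$.

The poles are algebraic functions of $t$ and have convergent Puiseux expansions at $t=+\infty$. Fix $j$. Each $y_k$ then has a positive limit, and $\dot y_k\to0$. Each difference $x_k-x_j$ either converges with derivative tending to zero, or diverges with logarithmic derivative tending to zero.

It follows that $\tilde q(x,t)=q(x+x_j(t),t)$ and $|D|\tilde q$ converge locally uniformly, with all $x$-derivatives, to a rational function $Q_*$ and to $|D|Q_*$. Moreover $\tilde q_t\to0$. In the limit, (15) becomes
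$$Q_*^2+2bQ_*=(|D|+2\kappa)\rho_*.$$
At a point to which $m$ of the shifted poles converge, the right side has a double pole with coefficient $-m$. In particular $Q_*\not\equiv0$.

Evaluating (2) in the moving frame at a point where $Q_*'\ne0$ shows that $\dot x_j$ has a finite limit. So $Q_*$ is a rational travelling wave, and hence a soliton. Its square has just one double pole in the upper half-plane, with coefficient $-1$. We conclude that $|x_k-x_j|\to\infty$ for every $k\ne j$.

Suppose that $N\ge2$. At a large time, order the poles so that $x_1<\dots<x_N$, and let $g=x_{l+1}-x_l$ be the smallest gap. Multiply (14) by $\sigma_j$ and sum over $j\le l$. Antisymmetry leaves
$$\sum_{j\le l<k}\frac{\sigma_j\sigma_k}{z_{jk}^3}=0.$$
The pair $(l,l+1)$ contributes a term of modulus $g^{-3}(1+o(1))$. There are at most $m$ pairs with $k-j=m$, and each has $|z_{jk}|\ge mg$. All the other terms together are therefore bounded by
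$$g^{-3}\sum_{m\ge2}m^{-2}=\left(\frac{\pi^2}6-1\right)g^{-3}.$$
Since $\pi^2/6-1<1$, the sum cannot vanish for large $t$. Thus $N=1$, and $q$ is a soliton for large $t$. Being rational, it is that soliton for all $t$. This completes the proof of A(ii).

## Appendix

We prove (11). The positivity of $L_B$ under such constraints is classical [16]; the calculation below treats both operators together. By density it is enough to consider real $h\in C_c^\infty(\mathbb R)$ orthogonal to $Q$ and $Q'$.

Put $x=\tan(\theta/2)$. Then $Q=1+\cos\theta$, $d\theta=Q\,dx$ and $Q'=-Q\sin\theta$. Expand
$$h=\sum_nh_ne^{in\theta}=(1+e^{i\theta})\sum_na_ne^{in\theta},$$
so that $h_n=a_n+a_{n-1}$ and $a_{-n-1}=\bar a_n$. The orthogonality conditions are $h_0=0$ and $\mathrm{Im}\,h_1=0$.

For the first operator,
$$\langle L_Gh,h\rangle=\int_{-\pi}^{\pi}\left[(1+\cos\theta)h_\theta^2-6\cos\theta\,h^2\right]d\theta$$
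$$=4\pi\sum_{n\ge1}\left[n^2|h_n|^2+(n+3)(n-2)\,\mathrm{Re}\,h_n\bar h_{n+1}\right].$$
The coupling vanishes at $n=2$, and the last sum equals
$$|h_1-2h_2|^2+\sum_{n\ge3}\left[\tfrac12(n+3)(n-2)|h_n+h_{n+1}|^2+6|h_n|^2\right]\ge0.$$

For the second operator, conformal invariance of the Dirichlet integral gives $\int h|D|h\,dx=2\pi\sum_n|n||h_n|^2$. Also
$$\int Qh^2dx=2\pi\sum_n|h_n|^2,\qquad \|h\|_2^2=8\pi\sum_{n\ge0}|a_n|^2.$$
Hence
$$\langle L_Bh,h\rangle=\|h\|_2^2+4\pi\sum_{n\ge1}(n-2)|h_n|^2\ge\|h\|_2^2-4\pi|h_1|^2.$$
Since $2\,\mathrm{Re}\,a_0=h_0=0$ and $h_1$ is real, $h_1=\mathrm{Re}\,a_1$. So $4\pi|h_1|^2\le\frac12\|h\|_2^2$, and (11) follows.

Finally we show that $L$ has no even kernel. The profile equation gives $LQ=-6bQ^2-4Q^3$. With $\int Q^3dx=3\pi$ and $\int Q^4dx=5\pi$ we get
$$\langle LQ,Q\rangle=-(18\kappa+11)\pi<0.$$
If $Lh=0$ for an even $h\ne0$, the form of $L$ would be nonpositive on the plane spanned by $h$ and $Q$. That plane contains a nonzero even function orthogonal to $Q$, and by parity to $Q'$. This contradicts (10) and (11).
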